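# Affine tangent categories are coreflective: rigidity of connections and a converse to Jubin's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blute, Cruttwell and Lucyshyn-Wright proved that the objects with a flat torsion-free connection in a tangent category $\mathbb C$ form a tangent category $\mathrm{Aff}\,\mathbb C$, and that $\mathrm{Aff}$ is a 2-comonad. We prove that this 2-comonad is idempotent, and that it is the square of the construction that equips objects with arbitrary connections. Being an affine tangent category is therefore a property. It holds exactly when $T^2$ is a retract, over the identity, of a fibre power of $T$. When negatives and halves exist, it holds exactly when $T$ is a comonad with counit $p$. Examples show that both hypotheses are needed.

## 1. Introduction

### 1.1 Setting

We write composites in the usual order, $gf=g\circ f$, which is opposite to [BCL]. Let $\mathbb C$ be a tangent category [CC14] with structure $(T,p,0,+,\ell,c)$. Let $T_n$ be the $n$-th fibre power of $p$, and put
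$$U=\langle p_T,Tp\rangle:T^2\to T_2 .$$
A map between objects of the form $T^kM$ or $T_nM$ is *over $M$* if it commutes with the projections to $M$. We say that $\mathbb C$ *has negatives* if $+$ is a group operation, and *has halves* if doubling $T\to T$ is invertible. Neither is assumed unless stated.

A *vertical connection* on $M$ is a retraction $K:T^2M\to TM$ of $\ell_M$ that is linear for both bundle structures of $T^2M$; the axioms are recalled in §2. It is a *connection* if
$$\Theta_K=\langle p_{TM},Tp_M,K\rangle:T^2M\to T_3M$$
is invertible [CC17, LW]. It is *torsion-free* if $Kc=K$, and *flat* if $K\circ TK\circ c_{TM}=K\circ TK$. It lifts to vertical connections
$$K^{(1)}=c_M\circ TK\circ c_{TM}\circ Tc_M\ \text{ on }TM,\qquad K^{(2)}=(K^{(1)})^{(1)}\ \text{ on }T^2M.$$

A map $f:(M,K)\to(M',K')$ is *affine* if $K'\circ T^2f=Tf\circ K$. Objects with a connection and affine maps form the category $\mathrm{Geom}\,\mathbb C$. The flat torsion-free objects form the full subcategory $\mathrm{Aff}\,\mathbb C$.

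A *second-order vector field* on $M$ is a map $S:TM\to T^2M$ with $US=\langle 1,1\rangle$.

### 1.2 Previous results

Blute, Cruttwell and Lucyshyn-Wright [BCL, §§5–6] proved the following.

* **(P1)** $\mathrm{Geom}\,\mathbb C$ and $\mathrm{Aff}\,\mathbb C$ are tangent categories with $T_*(M,K)=(TM,K^{(1)})$. Their forgetful functors to $\mathbb C$ are strict tangent morphisms.
* **(P2)** A connection $K$ is flat and torsion-free if and only if $K\circ K^{(1)}=K\circ TK$, if and only if $K:(T^2M,K^{(2)})\to(TM,K^{(1)})$ is affine.
* **(P3)** $\mathrm{Aff}$ is a 2-comonad on the 2-category $\mathrm{Tan}_e$. The objects of $\mathrm{Tan}_e$ are tangent categories with a chosen class of "endemic" fibre products, its 1-cells are strong tangent morphisms preserving that class, and its 2-cells are tangent transformations. The counit $\varepsilon$ is the forgetful functor. The comultiplication is the strict morphism $\Delta(M,K)=((M,K),K)$.
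* **(P4)** A coalgebra for this 2-comonad, called an *affine tangent category*, is the same as a choice of connections $K^M$ that are natural in $M$, flat and torsion-free, and satisfy $K^{TM}=(K^M)^{(1)}$.

Earlier, Jubin [J] proved that $T$ carries no comonad structure on smooth manifolds, but carries a family of them, with counit $p$, on affine manifolds.

Since [BCL], Lanfranchi [La] has characterized tangent categories of connections by universal properties and extended their construction to tangentads. Cruttwell and Lanfranchi [CL] have developed Ehresmann connections, whose curvature measures the failure of a connection to preserve itself. Garner and Cruttwell [G] have sketched the free tangent category on an object with a connection. To my knowledge, (P2)–(P4) remain the best known descriptions of $\mathrm{Aff}$ and its coalgebras.

### 1.3 New results

The main theorem strengthens (P1) and (P3).

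**Theorem A.** *Let $\mathbb C$ be any tangent category.*

1. *$\mathrm{Geom}(\mathrm{Geom}\,\mathbb C)=\mathrm{Aff}(\mathrm{Aff}\,\mathbb C)$, and $\Delta$ is an isomorphism from $\mathrm{Aff}\,\mathbb C$ onto this tangent category. Thus the 2-comonad $\mathrm{Aff}$ is idempotent.*
2. *Coalgebra structures are unique, and affine tangent categories form a full coreflective sub-2-category of $\mathrm{Tan}_e$. For affine $\mathbb A$, composition with $\varepsilon$ is an isomorphism $\mathrm{Tan}_e(\mathbb A,\mathrm{Aff}\,\mathbb C)\cong \mathrm{Tan}_e(\mathbb A,\mathbb C)$.*
3. *Let $\mathbb D\subseteq\mathrm{Geom}\,\mathbb C$ be a subcategory with any tangent structure $\widetilde T$ for which $\mathbb D\to\mathbb C$ is strict. Suppose that for each object $(M,K)$ of $\mathbb D$, the map $K$ is a morphism $\widetilde T^2(M,K)\to\widetilde T(M,K)$ of $\mathbb D$. Then $\mathbb D\subseteq\mathrm{Aff}\,\mathbb C$ and $\widetilde T$ is the restriction of $T_*$.*

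The next theorem strengthens (P2). The map required to be affine need not be $K$, and need not be linear.

**Theorem B.** *Let $K$ be a connection on $M$, and give $TM$, $T_2M$ and $T^2M$ the lifted connections of (P1). The following are equivalent.*

1. *$K$ is flat and torsion-free.*
2. *$\ell_M$ has an affine retraction over $M$.*
3. *(If $\mathbb C$ has negatives.) $U_M$ has an affine section.*
4. *(If $\mathbb C$ has negatives and halves.) Some second-order vector field on $M$ is affine.*

The third theorem shows in particular that, in (P4), naturality implies all the other conditions.

**Theorem C.** *Suppose that $\ell:T\to T^2$ has a natural retraction over the identity functor.*

1. *Every differential bundle has exactly one vertical connection. It is flat, and every linear bundle morphism preserves these vertical connections.*
2. *The vertical connection $K^M$ on each object $M$ is torsion-free, and $K^{TM}=(K^M)^{(1)}$.*
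3. *If every $K^M$ is a connection, then so is the vertical connection of every differential bundle.*

**Theorem D.** *For a tangent category $\mathbb C$, the following are equivalent.*

1. *$\mathbb C$ admits the structure of an affine tangent category.*
2. *The forgetful functor $\mathrm{Geom}\,\mathbb C\to\mathbb C$ is an isomorphism.*
3. *The objects of $\mathbb C$ carry a natural family of connections.*
4. *For some $n$, the functor $T^2$ is a retract of $T_n$ over the identity functor.*
5. *(If $\mathbb C$ has negatives.) $U:T^2\to T_2$ has a natural section.*
6. *(If $\mathbb C$ has negatives and halves.) There is a natural second-order vector field.*
7. *(If $\mathbb C$ has negatives and halves.) $T$ carries a comonad structure with counit $p$.*

Conditions 4–7 involve no linearity, curvature or torsion. The implication $1\Rightarrow7$ is the abstract form of one of Jubin's comonads, anticipated in [BCL, §7]. The new part is the converse: with negatives and halves, such comonads exist only on affine tangent categories. Section 7 shows that the extra hypotheses in 5–7 cannot be removed, and that the hypothesis of Theorem C is strictly weaker than being affine.

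## 2. Notation for computations

We use the following part of Leung's theorem [Le]. Put $W_n=\mathbb N[x_1,\dots,x_n]/(x_ix_j:i\le j)$. Let $\mathbf{Weil}$ be the category of finite tensor products of the $W_n$ and augmented algebra homomorphisms. A tangent structure determines a strong monoidal functor $(\mathbf{Weil},\otimes)\to(\mathrm{End}\,\mathbb C,\circ)$. It sends $W_n$ with its projections to $T_n$ with its projections, and it sends
$$x\mapsto0,\qquad \mathbb N\to W_1,\qquad x_1,x_2\mapsto x,\qquad x\mapsto xy,\qquad x\leftrightarrow y$$
to $p,0,+,\ell,c$. This justifies the notation below, which is borrowed from synthetic differential geometry.

**Elements.** Fix an arbitrary object $Z$. An *element* $\xi(x_1,\dots,x_k)$ of $M$ is a morphism $Z\to T^kM$, with the copies of $T$ labelled by square-zero variables. Morphisms of $\mathbf{Weil}$ act by substitution. A morphism $f$ of $\mathbb C$ acts by $T^kf$, and the two actions commute.

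We identify an element with its image under adjoining unused variables. An element of $TM$ is an element of $M$ with one more variable. Thus, for $\xi(x,y)$ in $T^2M$ and $a$ in $TM$,
$$p_{TM}\xi=\xi(x,0),\quad (Tp)\xi=\xi(0,y),\quad c\xi=\xi(y,x),\quad \ell a=a(xy).$$
All our constructions are natural in $Z$, so they define morphisms by the Yoneda lemma.

**Sums.** An element $\xi$ can be read as a tangent vector in any one of its variables $x$, based at $\xi|_{x=0}$. Two such vectors with the same base have a sum, written $+_x$. The zero vectors are the elements independent of $x$. Morphisms of $\mathbb C$ and substitutions among the other variables preserve $+_x$. The substitution $z\mapsto xy$ turns $+_z$ into $+_x$, and equally into $+_y$.

**Parameters.** For $f:T^2M\to TM$, we write $f_{xy}[\xi](z)$ for the result of applying $f$ at the variables $x,y$ and naming the output variable $z$. The remaining $k$ variables are *parameters*: we move them outermost and apply $T^kf$. By naturality, $f_{xy}$ commutes with substitutions among the parameters and with sums in a parameter. Every equation between morphisms remains true with parameters. In particular, $K^{(1)}$ and $K^{(2)}$ are just $K$ applied with one and two parameters.

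**Universality of the vertical lift.** This axiom, applied to the objects $T^kM$, gives the following statement, with parameters allowed.

> **(V)** If $\eta(0,s)$ is independent of $s$, there is a unique $a(z)$ with $a(0)=\eta(0,0)$ and $\eta(z,s)=\eta(z,0)+_z a(sz)$. We write $a=\partial^z_s\eta$. If moreover $\eta(z,0)$ is independent of $z$, then $\eta=a(sz)$.

By uniqueness, $\partial^z_s$ commutes with morphisms of $\mathbb C$ and with substitutions among the parameters, and
$$\partial^z_s[b(z)+_za(sz)]=a(z),\qquad \partial^z_s[\eta(z,us)]=\partial^z_s[\eta(uz,s)]=(\partial^z_s\eta)(uz).\tag{2.1}$$

**Differential bundles.** Let $q:E\to M$ be a differential bundle with zero $\zeta$ and lift $\lambda$. As in [CC18, Definition 2.3], its defining pullbacks are preserved by all $T^k$. Write $s\cdot e$ for $(\lambda e)(s)$. Then
$$s\cdot(t\cdot e)=(st)\cdot e,\qquad 0\cdot e=\zeta qe,\qquad q(s\cdot e)=qe .$$
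Universality of $\lambda$ gives the following, again with parameters allowed.

> **(B)** If $\eta(s)$ is an element of $E$ such that $q\eta$ is independent of $s$ and $\eta(0)=\zeta q\eta$, then $\eta=s\cdot e$ for a unique $e$.

A vertical connection on $q$ is a map $L:TE\to E$ such that
$$qL\xi=q\xi(0),\qquad L_y[y\cdot e]=e,\qquad L_y[s\cdot\xi(y)]=s\cdot L\xi=L_y[\xi(sy)].\tag{2.2}$$
It is a connection if $p_E$, $Tq$ and $L$ exhibit $TE$ as $E\times_MTM\times_ME$. It is flat if $L\circ TL\circ c=L\circ TL$.

For the tangent bundle we have $(s\cdot v)(x)=v(sx)$, and (2.2) becomes
$$(K\xi)(0)=\xi(0,0),\qquad K_{xy}[a(xy)]=a,\tag{2.3}$$
$$K_{xy}[\xi(sx,y)](z)=(K\xi)(sz)=K_{xy}[\xi(x,sy)](z).\tag{2.4}$$
Setting $s=0$ in (2.4) gives:

> **(Z)** If $\xi(x,y)$ is independent of $x$ or of $y$, then $K\xi$ is the zero vector at $\xi(0,0)$.

Finally, $K$ turns $+_x$ and $+_y$ into $+$, because linear bundle morphisms are additive [CC18, Proposition 2.16].

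## 3. Commuting connections coincide

The following argument is in the style of Eckmann and Hilton [EH].

**Lemma 3.1.** *Let $K$ and $L$ be vertical connections on $M$. If $L:(T^2M,K^{(2)})\to(TM,K^{(1)})$ is affine, then $L=K$.*

*Proof.* The hypothesis says that, for every element $\Xi(x,y,s,t)$ of $M$,
$$K_{st}\big[L_{xy}[\Xi](z)\big](u)=L_{xy}\big[K_{st}[\Xi](u)\big](z).$$
Take $\Xi=\xi(sx,ty)$. By (2.4),
$$L_{xy}[\Xi](z)=(L\xi)(stz),\qquad K_{st}[\Xi](u)=(K\xi)(uxy).$$
By (2.3), the hypothesis becomes $(L\xi)(uz)=(K\xi)(uz)$. Thus $\ell L=\ell K$, and $\ell$ is monic. ∎

**Proof of Theorem A(1).** Let $((M,K),L)$ be an object of $\mathrm{Geom}(\mathrm{Geom}\,\mathbb C)$. By (P1), $L$ is a vertical connection on $M$ that is affine for the lifts of $K$. Lemma 3.1 gives $L=K$. So $K$ is affine, and by (P2) it is flat and torsion-free. Hence the object lies in the image of $\Delta$.

Since $\mathrm{Aff}\,\mathbb C$ is a full tangent subcategory of $\mathrm{Geom}\,\mathbb C$, we obtain, on objects,
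$$\operatorname{im}\Delta\subseteq\mathrm{Aff}(\mathrm{Aff}\,\mathbb C)\subseteq\mathrm{Geom}(\mathrm{Geom}\,\mathbb C)\subseteq\operatorname{im}\Delta .$$
In either category, a morphism $((M,K),K)\to((M',K'),K')$ is a map $f$ subject to $K'\circ T^2f=Tf\circ K$, imposed twice. So the two categories are equal, and $\Delta$ is bijective on objects and morphisms. Its left inverse $\varepsilon_{\mathrm{Aff}\,\mathbb C}$ is a strict 1-cell, and is therefore its inverse in $\mathrm{Tan}_e$. ∎

**Proof of Theorem A(2).** Write $G=\mathrm{Aff}$. Since $\Delta$ is invertible, the counit laws give $G\varepsilon=\varepsilon G$. If $A:\mathbb A\to G\mathbb A$ is a coalgebra structure, then $\varepsilon A=1$ and
$$A\varepsilon=\varepsilon_{G\mathbb A}\circ GA=G(\varepsilon A)=1 .$$
So $A=\varepsilon^{-1}$ is unique. By 2-naturality of $\varepsilon$, all 1-cells and 2-cells between coalgebras respect these structures. The same identities show that $F\mapsto GF\circ A$ is inverse to composition with $\varepsilon$. ∎

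Part 3 of Theorem A is proved in §5.

## 4. Constructing connections from nonlinear data

**Proposition 4.1.** *Let $M$ be an object of a tangent category.*

* *(a) A retraction of $\ell_M$ over $M$ yields a vertical connection on $M$.*
* *(b) A presentation of $T^2M$ as a retract of $T_nM$ over $M$ yields a retraction of $\ell_M$ over $M$.*
* *(c) With negatives, a section of $U_M$ yields an isomorphism $T^2M\cong T_3M$ over $M$.*
* *(d) With negatives and halves, a second-order vector field on $M$ yields a section of $U_M$.*

*In each case, data that are natural in $M$ yield a result that is natural in $M$.*

Part (a) uses the familiar device of differentiating at the zero section. The map $r$ in the proof of (d) is modelled on Grifone's formula for the nonlinear connection of a semispray [Gr].

*Proof.* The constructions use only the given maps, substitutions, sums, differences, halves and $\partial$. When the given maps are natural, all of these commute with morphisms of $\mathbb C$. This proves the last assertion. Throughout, $m$ denotes the base point in $M$.

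**(a)** Let $f:T^2M\to TM$ be any map over $M$. Given $\xi(x,y)$, put
$$\eta(z,s,t)=f_{xy}[\xi(sx,ty)](z).$$
Then $\eta(0,s,t)=m$, so we can define a map over $M$ by
$$f^\natural\xi=\partial^z_s\partial^z_t\eta .$$
The same formula computes $f^\natural$ in the presence of parameters, because the equations defining $\partial$ and the uniqueness in (V) both hold with parameters.

Replacing $\xi$ by $\xi(ux,y)$ or $\xi(x,uy)$ replaces $\eta$ by $\eta(z,us,t)$ or $\eta(z,s,ut)$. By (2.1), the result in both cases is $(f^\natural\xi)(uz)$. So $f^\natural$ satisfies (2.4).

For $\xi=a(xy)$ we have $\eta=\theta(z,st)$, where $\theta(z,u)=f_{xy}[a(uxy)](z)$. By (2.1), $f^\natural\ell a=\partial^z_u\theta$. Equivalently,
$$f_{xy}[a(uxy)](z)=f(m)(z)+_z(f^\natural\ell a)(uz),\tag{4.1}$$
where $f(m)$ is the value of $f$ on the constant element $m$ of $T^2M$.

If $f\ell=1$, then $\theta=a(uz)$, so $f^\natural\ell=1$. Hence $f^\natural$ is a vertical connection.

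**(b)** Let $i=\langle i_1,\dots,i_n\rangle:T^2M\to T_nM$ and $j:T_nM\to T^2M$ be maps over $M$ with $ji=1$. For $e=(e_1,\dots,e_n)$ in $T_nM$, the tuple
$$\big(i_k(m)(z)+_ze_k(uz)\big)_{k=1}^n$$
is an element of $T_nM$ in the variable $u$. Applying $j$ gives an element $\eta_e(x,y,u)$ of $M$ with $\eta_e(x,y,0)=ji(m)=m$. So
$$\pi e=\partial^u_x\partial^u_y\eta_e$$
defines a map $\pi:T_nM\to TM$ over $M$.

Put $r=\pi\circ\langle i_1^\natural,\dots,i_n^\natural\rangle$. When $e_k=i_k^\natural\ell a$, equation (4.1) says that the tuple above is $i$ applied to $a(uxy)$. Hence $\eta_e=a(uxy)$ and $\pi e=a$. Thus $r\ell=1$.

**(c)** Let $H$ be a section of $U_M$. Define $T_3M\to T^2M$ by
$$(v,w,a)\longmapsto H(v,w)(x,y)+_y\big(v(x)+_xa(xy)\big).$$
The image of this element under $U$ is $(v,w)$. Conversely, suppose $U\xi=(v,w)$. Then $\xi-_yH(v,w)$ equals $m$ at $x=0$ and equals $v(x)$ at $y=0$. By (V), it is $v(x)+_xa(xy)$ for a unique $a$. So the map is invertible.

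**(d)** Let $S$ be a second-order vector field. For $(v,w)$ in $T_2M$, define
$$C(x,y,u)=S_z\big[v(z)+_zw(uz)\big](x,y),$$
where $u$ is a parameter. Its faces are
$$C|_{u=0}=Sv,\qquad C|_{y=0}=v(x)+_xw(ux),\qquad C|_{x=0}=v(y)+_yw(uy).\tag{4.2}$$

We first construct a retraction of $\ell_M$. Given $\xi$ with $U\xi=(v,w)$, put
$$B_1=Sv(x,y)+_x\xi(y,ux),\qquad B_2=Sv(x,y)+_y\xi(x,uy).$$
These sums are defined, with bases $v(y)$ and $v(x)$ respectively. Each of $B_1$, $B_2$ and $C$ equals $Sv$ at $u=0$, so we may form
$$D=B_1+_uB_2-_uC .$$
At $x=0$, $B_1$ is independent of $u$ and $B_2$ agrees with $C$. At $y=0$, $B_2$ is independent of $u$ and $B_1$ agrees with $C$. Hence
$$D|_{x=0}=v(y),\qquad D|_{y=0}=v(x).$$
By the first equation, $D'=\partial^x_uD$ is defined. By the second, $D'|_{y=0}=\partial^x_u[v(x)]=m$. So $r\xi=\partial^y_xD'$ defines a map $r:T^2M\to TM$ over $M$.

Now let $\xi=a(xy)$. Then $v$ and $w$ are zero, so (V) gives $Sv=b(xy)$ for some $b$, and $C$ is independent of $u$. Both $B_1$ and $B_2$ are obtained from $b(z)+_za(uz)$ by the substitution $z\mapsto xy$. Adding a vector in the variable $u$ to itself is the substitution $u\mapsto2u$, so
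$$D=b(xy)+_x(2a)(uxy).$$
Therefore $D'=(2a)(xy)$ and $r\ell a=2a$. Thus $\frac12r$ is a retraction of $\ell_M$ over $M$, and (a) gives a vertical connection $K$.

Finally, for arbitrary $(v,w)$ in $T_2M$, put
$$H(v,w)(y,z)=K_{xu}[C(x,y,u)](z).$$
At $z=0$ this is $C(0,y,0)=v(y)$. At $y=0$ it is $K_{xu}[v(x)+_xw(ux)](z)$, which equals $w(z)$ by additivity, (Z) and (2.3). So $H$ is a section of $U_M$. ∎

**Proof of Theorem B.** The map $K$ preserves sums and zeros in a parameter. So negation and halving on $TM$ are affine whenever they exist. Thus $\mathrm{Geom}\,\mathbb C$ inherits negatives and halves from $\mathbb C$.

Assume condition 1. By (P2), $K$ is an affine retraction of $\ell_M$, which gives 2. It follows that $\Theta_K$ is affine, and hence so is its inverse. The maps $(v,w)\mapsto\Theta_K^{-1}(v,w,0)$ and $v\mapsto\Theta_K^{-1}(v,v,0)$ give 3 and 4.

Conversely, assume 2, 3 or 4. Apply Proposition 4.1 to the object $(M,K)$ of the tangent category $\mathrm{Geom}\,\mathbb C$. It yields a vertical connection $L$ on $M$ that is affine for the lifts of $K$. Lemma 3.1 gives $L=K$, and (P2) gives 1. ∎

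## 5. Rigidity

**Proof of Theorem C.** By Proposition 4.1(a), there is a natural family of vertical connections $K^X$. Naturality says that every morphism of $\mathbb C$ is affine. We do not yet know any relation between $K^{TX}$ and $(K^X)^{(1)}$.

Let $q:E\to M$ be a differential bundle. For $\xi$ in $TE$, put $m=q\xi(0)$.

*Step 1. Every vertical connection $L$ on $q$ satisfies*
$$K^{TE}_{st}[\,s\cdot\xi(ty)\,](z)=y\cdot(z\cdot L\xi).\tag{5.1}$$
Here $\Xi=s\cdot\xi(ty)$ is read as an element of $TE$ in the variables $s,t$. The variable $y$ belongs to the object $TE$ and is not a parameter for $K^{TE}$.

Call the left side $Y(y,z)$. The maps $p_E$ and $Tq$ are affine, so (Z) gives
$$Y(0,z)=K^E_{st}[s\cdot\xi(0)](z)=\zeta m,\qquad qY=K^{TM}_{st}[(q\xi)(ty)](z)=m .$$
By (B), $Y=y\cdot e(z)$ for some $e(z)$. By (2.2), $L_y[\Xi]=(st)\cdot L\xi$. Since $L$ is also affine,
$$e(z)=L_y[Y]=K^E_{st}\big[L_y[\Xi]\big](z)=K^E_{st}[(st)\cdot L\xi](z)=z\cdot L\xi .$$
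This proves (5.1).

*Step 2. Linear bundle morphisms preserve all vertical connections.* Let $f:E\to E'$ be the total map of a linear bundle morphism, and let $L,L'$ be any vertical connections on the two bundles. The affine map $Tf$ carries $s\cdot\xi(ty)$ to $s\cdot(Tf\,\xi)(ty)$. So (5.1) gives
$$y\cdot(z\cdot fL\xi)=y\cdot(z\cdot L'\,Tf\,\xi).$$
Uniqueness in (B) gives $fL=L'\circ Tf$. Taking $f=1$ shows that each bundle has at most one vertical connection.

*Step 3. Flatness and part 2.* The map $TL\circ c$ is $L$ applied with one parameter, so it is a vertical connection on the differential bundle $Tq:TE\to TM$. By (2.2), $(L,p_M)$ is a linear bundle morphism from $Tq$ to $q$. Step 2 gives $L\circ TL\circ c=L\circ TL$, so $L$ is flat.

The axioms (2.3) and (2.4) are symmetric in $x$ and $y$, so $K^Mc$ is a vertical connection on $M$. Also, $(K^M)^{(1)}$ is a vertical connection on $TM$. Uniqueness gives $K^Mc=K^M$ and $(K^M)^{(1)}=K^{TM}$.

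*Step 4. Existence.* Put $a(z)=K^E_{st}[s\cdot\xi(t)](z)$. Then $a(0)=\zeta m$. Since $q$ is affine, (Z) gives $qa=m$. By (B), there is a map $L:TE\to E$ with $qL\xi=m$ and
$$z\cdot L\xi=K^E_{st}[s\cdot\xi(t)](z).\tag{5.2}$$
For $\xi=t\cdot e$, the right side is $z\cdot e$ by (2.3). Replacing $\xi$ by $u\cdot\xi(t)$ or by $\xi(ut)$ changes the right side, by (2.4), to $a(uz)=z\cdot(u\cdot L\xi)$. Uniqueness in (B) now gives (2.2). This completes part 1.

*Step 5. Part 3.* Let $e,e'$ in $E$ and $w$ in $TM$ lie over $m$. Since $K^E$ is a connection, there is exactly one element $\eta(s,t)$ of $E$ with
$$\eta(s,0)=s\cdot e,\qquad\eta(0,t)=\zeta w(t),\qquad (K^E\eta)(z)=z\cdot e' .$$
The map $q$ is affine, so $\Theta_{K^M}(q\eta)=(0,w,0)$. The element $w(t)$ has the same image, so $q\eta=w(t)$. By (B) with parameter $t$, we have $\eta=s\cdot\xi(t)$ for exactly one $\xi$.

By (5.2), the three displayed conditions on $s\cdot\xi(t)$ are equivalent to $\xi(0)=e$, $q\xi=w$ and $L\xi=e'$. So these equations have exactly one solution, and $L$ is a connection. ∎

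**Proof of Theorem A(3).** The strict functor $\mathbb D\to\mathbb C$ is faithful, so each $K$ is a vertical connection on $(M,K)$ in $\mathbb D$. These vertical connections are natural, because the morphisms of $\mathbb D$ are affine. Apply Theorem C to $\mathbb D$. It shows that each $K$ is flat and torsion-free, and that the connection of $\widetilde T(M,K)$ is $K^{(1)}$. ∎

## 6. Recognizing affine tangent categories

**Lemma 6.1.** *Let $K^X$ be a natural family of vertical connections. If $T^2M$ is a retract of $T_nM$ over $M$, then $K^M$ is a connection.*

*Proof.* For an object $X$ over $M$, call an element of $X$ *vertical* if its image in $M$ is constant. The assignment
$$\eta(s,t)\longmapsto\big(\eta(s,0),\ \eta(0,t),\ K^X\eta\big)\tag{6.1}$$
sends vertical elements in two variables to triples of vertical vectors with a common base. It is natural in $X$ over $M$, since every morphism is affine. Call $X$ *good* if (6.1) is a bijection between these two sets.

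The object $TM$ is good. Indeed, by (V), its vertical elements in $s,t$ are uniquely of the form
$$b_0(z)+_zb_1(sz)+_zb_2(tz)+_zb_3(stz),$$
and its vertical vectors are uniquely of the form $b_0(z)+_zb(uz)$. By Theorem C, $K^{TM}$ is $K^M$ with parameter $z$. So it commutes with $+_z$, and it sends the displayed element to $b_0(z)+_zb_3(uz)$. Thus (6.1) records exactly $b_0,b_1,b_2,b_3$.

Since $T$ and $T^2$ preserve the fibre powers of $p_M$, the object $T_nM$ is good. A retract of a bijection is a bijection, so $T^2M$ is good.

Let $(v,w,a)$ be in $T_3M$, over $m$. Use $x,y$ for the variables of $T^2M$. There is exactly one vertical element $\eta(x,y;s,t)$ of $T^2M$ whose image under (6.1) is
$$\big(v(sx),\ w(ty),\ a(uxy)\big).\tag{6.2}$$
By naturality, the vertical element $\eta|_{y=0}$ of $TM$ has image $(v(sx),m,m)$. So does $v(sx)$. Since $TM$ is good, $\eta|_{y=0}=v(sx)$. Arguing in the same way for $x=0$, we obtain
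$$\eta|_{x=0}=w(ty)=\eta|_{s=0},\qquad \eta|_{y=0}=v(sx)=\eta|_{t=0}.$$

By (V) and the first pair of equations, $\eta=\eta'(sx,y,t)$ for a unique $\eta'(x',y,t)$. By the second pair and uniqueness, $\eta'|_{y=0}=v(x')=\eta'|_{t=0}$. Applying (V) again gives $\eta=\xi(sx,ty)$ for a unique $\xi$.

For any $\xi$, Theorem C and (2.4) show that (6.1) sends $\xi(sx,ty)$ to
$$\big(\xi(sx,0),\ \xi(0,ty),\ (K^M\xi)(uxy)\big).$$
This equals (6.2) if and only if $\Theta_{K^M}\xi=(v,w,a)$. So the last equation has exactly one solution. ∎

**Proof of Theorem D.** We have $1\Rightarrow3$ by (P4), and $2\Rightarrow3$ is immediate.

Assume 3. By Theorem C, each object has exactly one connection, and all morphisms preserve these connections. This is 2. Theorem C also supplies all the conditions of (P4), for any choice of endemic fibre products. This is 1.

Condition 3 gives a natural isomorphism $\Theta:T^2\cong T_3$ over the identity, hence 4. Conversely, 4 gives a natural family of vertical connections by Proposition 4.1(b) and (a). These are connections by Lemma 6.1. So 1–4 are equivalent.

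The counit laws for a comultiplication $\delta$ with counit $p$ say that $U\delta=\langle1,1\rangle$, so $7\Rightarrow6$. Proposition 4.1(d) and (c) give $6\Rightarrow5\Rightarrow4$ under the stated hypotheses. The map $(v,w)\mapsto\Theta^{-1}(v,w,0)$ gives $3\Rightarrow5$.

It remains to prove $3\Rightarrow7$. Define $\delta v=\Theta^{-1}(v,v,0)$. This is natural and satisfies the counit laws. Put $K=K^M$ and $\gamma=T\delta_M\circ\delta_M$. Coassociativity is the equation $\gamma=\delta_{TM}\delta_M$, which is equivalent to
$$\Theta_{K^{(1)}}\gamma=\langle\delta_M,\delta_M,0_{TM}\rangle .$$
The first two components agree by naturality of $p$ and the counit laws. For the third, we compute using (P1), (P2) and (Z):
$$\begin{aligned}
p_{TM}\,K^{(1)}\gamma&=p_{TM}\,p_{T^2M}\,\gamma=1,\\
Tp\circ K^{(1)}\gamma&=K\circ T^2p\circ\gamma=K\delta=0p,\\
K\,K^{(1)}\gamma&=K\circ T(K\delta)\circ\delta=K\circ T0=0p .
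\end{aligned}$$
These are the components of $\Theta_K0_{TM}$. Hence $K^{(1)}\gamma=0_{TM}$, as required. ∎

## 7. The hypotheses are needed

**Example 7.1 (halves are needed in D6 and D7).** Consider the category of polynomial maps over $\mathbb F_2$, with $Tf(x,v)=(f(x),f'(x)v)$. It is a tangent category with negatives. Put $\delta(x,v)=(x,v,v,0)$.

In characteristic 2 we have $\sum_{i,j}\partial_i\partial_jf\,v_iv_j=0$: the diagonal terms vanish and the others cancel in pairs. So $\delta$ is natural. It satisfies the counit laws for $p$, and both $T\delta\circ\delta$ and $\delta_T\circ\delta$ send $(x,v)$ to $(x,v,v,0,v,0,0,0)$. Thus $(T,p,\delta)$ is a comonad.

However, the line has two distinct connections, sending $(x,v,w,a)$ to $(x,a)$ and to $(x,a+vw)$. So the category is not affine.

The remaining two examples share a construction. Let $R$ be $\mathbb Q_{\ge0}$ or $\mathbb Q$. The objects are the algebras $R\otimes A$ with $A$ in $\mathbf{Weil}$, each with its monomial basis. The morphisms will be a class of $R$-linear maps preserving the unit and the augmentation. Put $T=-\otimes W_1$, with the structure maps listed in §2.

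The tangent category equations hold, and the required pullbacks are pullbacks of $R$-modules. By symmetry of $\otimes$, applying $T^k$ to one of these diagrams gives the corresponding diagram at another object. So we obtain a tangent category as soon as the class of morphisms contains the structure maps and is closed under composition, tensor products, and the maps induced into these pullbacks.

Note also that the map $T_2A\to T^2A$ in the vertical lift axiom, given by $x_1\mapsto xy$ and $x_2\mapsto x$, is an algebra homomorphism sending distinct monomials to distinct monomials.

**Example 7.2 (negatives are needed in D5–D7).** Take $R=\mathbb Q_{\ge0}$ and order each algebra coefficientwise. Allow the maps satisfying
$$f(ab)\le f(a)f(b).$$
It suffices to check this on monomials. The class contains the algebra homomorphisms and is closed under composition and tensor products. The legs of each required pullback are algebra homomorphisms that jointly reflect the order, so the induced maps belong to the class. We obtain a tangent category with halves.

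The unital linear map $x_1\mapsto x$, $x_2\mapsto y$ belongs to the class and gives a natural section of $U$. The unital linear map $z\mapsto x+y$ also belongs to it and gives a comonad with counit $p$.

However, a retraction $r$ of $\ell$ at the object $R$ would satisfy $z=r(xy)\le r(x)r(y)=0$, because $r(x)$ and $r(y)$ are multiples of $z$. So the category is not affine.

**Example 7.3 (a natural retraction of $\ell$ does not imply affineness).** This example is modelled on Girard's coherence spaces. Take $R=\mathbb Q$. Allow the maps $f$ with the following property: whenever monomials $a,a'$ satisfy $aa'=0$, each monomial occurring in $f(a)$ has zero product with each monomial occurring in $f(a')$.

This class contains the structure maps and is closed under composition and tensor products. Two monomials of $T_nA$ either involve different generators $x_i$, and so have zero product, or lie in a common copy of $TA$. Hence the maps induced into $T_nA$ belong to the class. The maps induced into the vertical lift pullback belong to it because $T_2A\to T^2A$ is injective on monomials and reflects zero products. We obtain a tangent category with negatives and halves.

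The unital linear map $x,y\mapsto0$, $xy\mapsto z$ belongs to the class. It gives a natural retraction of $\ell$ over the identity, so Theorem C applies.

However, for a section $H$ of $U$ at the object $\mathbb Q$, the monomial $x$ would occur in $H(x_1)$ and the monomial $y$ would occur in $H(x_2)$. This is impossible, since $x_1x_2=0$ and $xy\neq0$. So the category is not affine.
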